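\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PT}{\mathbb{P}_{T}}
\newcommand{\ET}{\mathbb{E}_{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\et}{\tilde{\eta}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof for extreme values of $\et_{m}(s)$]
{Extreme values for iterated integrals of $\log\zeta(s)$ on the critical line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Inoue's formula for the measure of the set on which an iterated integral of
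$\log\zeta(s)$ is large on the critical line. The proof is unconditional and quotes only textbook results.
It covers the full range of the original theorem and also determines the second-order term.
\end{abstract}

\maketitle

\section{\textbf{Introduction and the statement of results}}

This paper concerns large values of the functions
\[
\et_{0}(s)=\log\zeta(s),\qquad
\et_{m}(\sigma+it)=\int_{\sigma}^{\infty}\et_{m-1}(\alpha+it)\,d\alpha\quad(m\geq1).
\]
The logarithm is continued along horizontal lines from $\sigma=+\infty$, where it tends to $0$.
We always take $t\in[T,2T]$, and we ignore the finitely many $t$ that are ordinates of zeros of $\zeta(s)$.

The function $S_{1}(t)=\pi^{-1}\Re\et_{1}(1/2+it)$ is a primitive of
$S(t)=\pi^{-1}\Im\log\zeta(1/2+it)$, and Tsang \cite{Ts} proved that
$S_{1}(t)=\Omega_{-}((\log t)^{1/3}(\log\log t)^{-4/3})$.
Inoue \cite[Theorem 1]{I2} strengthened this to a formula for the measure of
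\[
\mathscr{S}_{m,\theta}(T,V)=\left\{t\in[T,2T]\;\middle|\;\Re\big(e^{-i\theta}\et_{m}(1/2+it)\big)>V\right\}.
\]
Later, Dobner \cite{D} obtained lower bounds for the corresponding measure for $S(t)$.
The lines $1/2<\sigma<1$, which we do not consider, are treated in \cite[Theorem 2]{I2} and by
Endo, Inoue and Mine \cite{EIM}. We prove Inoue's theorem in the following form.

\begin{theorem}\label{Thm}
Fix $m\in\ZZ_{\geq1}$ and $\theta\in\RR$. There is a constant $\kappa=\kappa(m)>0$ with the following property.
If $T$ and $V$ are large and
\begin{equation}\label{range}
V\leq\kappa\left(\frac{\log T}{(\log\log T)^{2m+2}}\right)^{\frac{m}{2m+1}},
\end{equation}
then
\[
\frac1T\meas(\mathscr{S}_{m,\theta}(T,V))=\exp\left(-2m4^{m}V^{2}(\log V)^{2m}(1+R)\right),
\]
where
\begin{equation}\label{R}
R=2m^{2}\frac{\log\log V}{\log V}
+O_{m}\left(\frac{V^{2m+1}(\log V)^{2m(m+1)}}{(\log T)^{m}}+\frac{1}{\log V}\right).
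\end{equation}
\end{theorem}

The statement in \cite{I2} has the same range and the bound
\[
R\ll_{m}\frac{V^{2m+1}(\log V)^{2m(m+1)}}{(\log T)^{m}}+\sqrt{\frac{\log\log V}{\log V}},
\]
which follows from \eqref{R}. Taking $V$ as large as possible, with the angles $\theta$ and $\theta+\pi$,
we recover Inoue's extension of Tsang's estimate.

\begin{corollary}
For fixed $m\in\ZZ_{\geq1}$ and $\theta\in\RR$,
\[
\Re\big(e^{-i\theta}\et_{m}(1/2+it)\big)
=\Omega_{\pm}\left((\log t)^{\frac{m}{2m+1}}(\log\log t)^{-\frac{2m^{2}+2m}{2m+1}}\right).
\]
\end{corollary}

As in \cite{I2}, we replace $\et_{m}$ by a sum over primes and then study the tail of that sum.
The primes up to $V^{2}(\log V)^{2m}$ can be discarded by the triangle inequality.
What remains has a Gaussian tail, by the next proposition.
Write $\PT$ for the normalized Lebesgue measure on $[T,2T]$ and $\ET$ for the corresponding mean.
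For $Y\geq3$ and real $\theta$, $a_{p}$, consider
\begin{equation}\label{Z}
Z(t)=\sum_{p\leq Y}a_{p}\cos(t\log p+\theta),\qquad
\sum_{p\leq Y}a_{p}^{2}=1,\qquad\lambda=\sum_{p\leq Y}a_{p}^{4}.
\end{equation}

\begin{proposition}\label{Prop}
Let $\e>0$ be sufficiently small, and suppose that $\e^{-3}\leq K\leq\e/\lambda$ and $Y^{12K}\leq T$. Then
\[
\PT\big(Z>\sqrt K\big)=\exp\big(-K(1+O(\e))\big).
\]
The bound required of $\e$ and the implied constant are absolute.
\end{proposition}

Let us compare the two proofs. For the tail, Inoue follows Radziwi\l\l\ \cite{Ra}.
He computes a moment generating function on a restricted set of $t$, evaluates a product of Bessel functions,
and inverts the transform by a saddle point argument.
We instead estimate the ratio of consecutive even moments, and then average a single polynomial inequality,
\eqref{key} below.
For the approximation, Inoue imports a bound for the high moments of the error \cite[Theorem 5]{I1},
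which rests on Selberg's density theorem.
We prove the approximation from the start. The zeros away from the critical line are collected in one
nonnegative sum. Only the first moment of that sum is needed, and a cruder density estimate suffices.

Several ideas are borrowed. Lemma \ref{Pointwise} adapts Selberg's positivity argument \cite{Se}
(see \cite[\S14.21]{T}). Dobner \cite{D} removes an exceptional set with the same density estimate as ours.
Separating the largest coefficients of a sum from a Gaussian remainder is standard; see
Montgomery and Odlyzko \cite{MO}. Bounding a measure by means of a polynomial minorant goes back to
Chebyshev and Markov. Tsang \cite{Ts} used a small odd moment to obtain large values of both signs,
and Hughes \cite{H} uses signed polynomials to bound the tails of $S(t)$ from below.
Hughes also quotes a recent theorem of Alp\"oge as placing all nontrivial zeros on the critical line.
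We have not examined that work and do not use it.
Granting the Riemann Hypothesis, the sum $B(t)$ below is empty and its estimation can be skipped.

\section{\textbf{Preliminaries}}

Nontrivial zeros are written $\rho=\beta+i\gamma$ and counted with multiplicity.
Implied constants depend at most on $m$. Besides the estimates
$\pi(x)\ll x/\log x$ of Chebyshev and $\sum_{p\leq x}(\log p)/p=\log x+O(1)$ of Mertens,
we quote three classical facts. In the first two, $s=\sigma+it$ is not a zero or the pole of $\zeta$.

First, the Hadamard product and Stirling's formula (\cite[\S2.12]{T}) give
\begin{equation}\label{Had}
\Re\frac{\zeta'}{\zeta}(s)=\sum_{\rho}\Re\frac{1}{s-\rho}+O(\log t)\qquad(1/2\leq\sigma\leq2,\ t\geq2).
\end{equation}
Second, for $X=e^{L}>1$ put
\[
\Lambda_{X}(n)=\Lambda(n)\min\Big\{1,\,2-\frac{\log n}{L}\Big\}\quad(n\leq X^{2}),\qquad
g(w)=\frac{e^{-w}-e^{-2w}}{w^{2}},
\]
where $\Lambda$ is the von Mangoldt function.
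Selberg's identity (\cite[Theorem 14.20]{T}, which is unconditional) reads
\begin{equation}\label{Sel}
\begin{split}
-\frac{\zeta'}{\zeta}(s)={}&\sum_{n\leq X^{2}}\frac{\Lambda_{X}(n)}{n^{s}}-L\sum_{\rho}g(L(s-\rho))\\
&+Lg(L(s-1))-L\sum_{q=1}^{\infty}g(L(s+2q)).
\end{split}
\end{equation}
Third, there are $O(\log(|u|+2))$ zeros with $|\gamma-u|\leq1$, and the number $N(\sigma,T)$ of zeros with
$\beta>\sigma$ and $0<\gamma\leq T$ satisfies
\begin{equation}\label{Den}
N(\sigma,T)\ll T^{3/2-\sigma}(\log T)^{5}
\end{equation}
uniformly for $\sigma\geq1/2$ (\cite[Theorems 9.2 and 9.19(A)]{T}).

\begin{lemma}\label{Moments}
Let $Z$ be as in \eqref{Z}. There are positive numbers $\mu_{0}=1,\mu_{1},\mu_{2},\dots$ such that,
for every integer $j\geq0$ with $Y^{3j}\leq T$,
\[
\ET Z^{j}=
\begin{cases}
\mu_{j/2}+O(T^{-1/2})&\text{if $j$ is even},\\
O(T^{-1/2})&\text{if $j$ is odd}.
\end{cases}
\]
They satisfy $\mu_{k+1}=(k+\frac12)r_{k}\mu_{k}$, where $r_{k}\leq1$ for all $k$, and
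$r_{k}\geq1-k\lambda$ if $k\lambda\leq1/2$.
\end{lemma}

\begin{proof}
Writing the cosines as exponentials expands $Z^{j}$ into terms $c\,(a/b)^{it}$ with positive integers
$a,b\leq Y^{j}$, and $\sum|c|=(\sum|a_{p}|)^{j}\leq Y^{j/2}$.
If $a\neq b$, then $|\log(a/b)|\geq Y^{-j}$. These terms therefore contribute at most
$2Y^{3j/2}/T\leq2T^{-1/2}$ to the mean.
We have $a=b$ exactly when each prime $p$ occurs equally often, say $n_{p}$ times, with each sign.
This forces $j=2k$ with $k=|\bn|:=\sum_{p}n_{p}$, and such terms add up to
\[
\mu_{k}:=\frac{(2k)!}{4^{k}}c_{k},\qquad\text{where}\quad
c_{k}=\sum_{|\bn|=k}W(\bn),\quad W(\bn)=\prod_{p\leq Y}\frac{a_{p}^{2n_{p}}}{(n_{p}!)^{2}}.
\]
Thus $r_{k}=(k+1)c_{k+1}/c_{k}$, and $r_{0}=1$.

Let $k\geq1$. Raising $n_{p}$ by one multiplies $W(\bn)$ by $a_{p}^{2}/(n_{p}+1)^{2}$.
Hence $\sum_{|\bn|=k}n_{p}^{2}W(\bn)=a_{p}^{2}c_{k-1}$, and
\[
(k+1)c_{k+1}=\sum_{p}\sum_{|\bn|=k+1}n_{p}W(\bn)=\sum_{|\bn|=k}W(\bn)\sum_{p}\frac{a_{p}^{2}}{n_{p}+1}.
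\]
Since $1-n^{2}/2\leq1/(n+1)\leq1$ for integers $n\geq0$, the right side lies between
$c_{k}-\lambda c_{k-1}/2$ and $c_{k}$. That is,
\[
1-\frac{k\lambda}{2r_{k-1}}\leq r_{k}\leq1.
\]
If $k\lambda\leq1/2$, then $r_{k-1}\geq1/2$ by induction, and so $r_{k}\geq1-k\lambda$.
\end{proof}

The approximation to $\et_{m}(1/2+it)$ is
\[
P(t)=\sum_{2\leq n\leq X^{2}}\frac{\Lambda_{X}(n)}{n^{1/2+it}(\log n)^{m+1}},
\]
and its error is controlled by
\[
Q(t)=\sum_{p\leq X^{2}}\frac{\Lambda_{X}(p)}{p^{1/2+2/L}}\cos(t\log p),\qquad
B(t)=\sum_{\beta>1/2+1/L}\frac{X^{2\beta-1}}{1+(t-\gamma)^{2}}.
\]

\begin{lemma}\label{Pointwise}
Let $m\geq1$, and let $X=e^{L}$ with $2\leq L\leq\frac12\log T$. Then, for $t\in[T,2T]$,
\[
\et_{m}(1/2+it)-P(t)\ll\frac{\log T+|Q(t)|}{L^{m+1}}+\frac{B(t)}{L^{m}}.
\]
\end{lemma}

\begin{proof}
Put $z_{\rho}=L(\rho-1/2-it)$ and $\phi(z)=(1+e^{2\Re z})/(1+|z|^{2})$.
We first bound the error in terms of $\sum_{\rho}\phi(z_{\rho})$, and then bound this sum.
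From the definition of $g$ and the formula $g(w)=w^{-1}\int_{1}^{2}e^{-xw}dx$, we have
\begin{equation}\label{g}
|g(w)|\leq\big(e^{-\Re w}+e^{-2\Re w}\big)\min\{|w|^{-1},|w|^{-2}\}.
\end{equation}

Since $X\leq\sqrt T$, the second line of \eqref{Sel} is $O(X^{1/2-\sigma})$ for $\sigma\geq1/2$.
The definition of $\et_{m}$ and Fubini's theorem give
\[
\et_{m}(1/2+it)=-\frac{1}{m!}\int_{0}^{\infty}u^{m}\frac{\zeta'}{\zeta}(1/2+u+it)\,du.
\]
Insert \eqref{Sel}. We may integrate termwise, by \eqref{g} and the convergence of $\sum_{\rho}(t-\gamma)^{-2}$.
After rescaling $u$ we obtain
\[
\et_{m}(1/2+it)-P(t)=-\frac{1}{m!\,L^{m}}\sum_{\rho}\int_{0}^{\infty}u^{m}g(u-z_{\rho})\,du+O(L^{-m-1}).
\]
The only pole of the integrand is the nonreal point $z=z_{\rho}$.
Rotate the path to the ray $\arg u=\pm\pi/4$ on the opposite side of the real axis from $z$;
the integrand decays exponentially in the sector swept out.
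On that ray the angle between $u$ and $z$ is at least $\pi/4$, so $|u-z|\geq\max\{|u|,|z|\}/\sqrt2$.
By \eqref{g},
\[
u^{m}g(u-z)\ll(1+e^{2\Re z})\,e^{-|u|/2}\min\{|u|^{m-1},\,|u|^{m}|z|^{-2}\}.
\]
As $m\geq1$, the integral is $O(\phi(z))$. Therefore
\begin{equation}\label{err}
\et_{m}(1/2+it)-P(t)\ll L^{-m}\sum_{\rho}\phi(z_{\rho})+L^{-m-1}.
\end{equation}

Now let $h(w)=1/w-g(w)$, which is an entire function.
Compare \eqref{Had} with the real part of \eqref{Sel} at $s=1/2+2/L+it$, where $L(s-\rho)=2-z_{\rho}$.
The terms with $n$ not prime contribute $O(L)$, so
\begin{equation}\label{hsum}
L\sum_{\rho}\Re h(2-z_{\rho})=-Q(t)+O(\log T).
\end{equation}
If $\Re z\leq1$, then $\Re(1/w)=\Re w/|w|^{2}$ and \eqref{g}, with $w=2-z$, give
\[
\Re h(2-z)\geq\frac{1-e^{-1}-e^{-2}}{|2-z|^{2}}\gg\phi(z).
\]
If $\Re z>1$, then $|\Re h(2-z)|\ll\phi(z)$. For $|z|>3$ this follows from the same two formulas,
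and for $|z|\leq3$ it holds because $h$ is entire.
The sum of $\phi(z_{\rho})$ over the zeros with $\Re z_{\rho}>1$ is at most $2B(t)$. So \eqref{hsum} yields
\[
\sum_{\rho}\phi(z_{\rho})\ll\frac{\log T+|Q(t)|}{L}+B(t),
\]
and the lemma follows from \eqref{err}.
\end{proof}

\begin{lemma}\label{Approx}
Let $m\geq1$, let $T$ be large, and let $X=T^{1/H}$ with $10\log\log T\leq H\leq\frac12\log T$.
For all $t\in[T,2T]$ outside a set of measure $O(Te^{-H/2})$,
\[
\et_{m}(1/2+it)-P(t)\ll\frac{H^{m+1}}{(\log T)^{m}}.
\]
\end{lemma}

\begin{proof}
Here $LH=\log T$. By Lemma \ref{Pointwise}, the estimate holds whenever $|Q(t)|\leq\log T$ and $B(t)\leq1$.

The squares of the coefficients of $Q$ add up to at most $\sum_{p\leq X^{2}}(\log p)^{2}/p\leq CL^{2}$,
with $C$ absolute. Normalize $Q$ and apply Lemma \ref{Moments} with $Y=X^{2}$ and $j=2k$,
where $k=\lfloor H/12\rfloor$. Since $\mu_{k}\leq k^{k}$ and $H$ is large, Markov's inequality gives
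\[
\PT(|Q|>\log T)\ll(Ck/H^{2})^{k}\leq(C/H)^{k}\leq e^{-H}.
\]

The zeros with $\gamma\notin(0,3T]$ contribute $\ll XT^{-1}\log T\leq e^{-H}\log T$ to $B(t)$.
Group the others according to $j<L(\beta-1/2)\leq j+1$, and use
$\int_{\RR}(1+u^{2})^{-1}du=\pi$. By \eqref{Den}, they contribute to $\ET B$ at most
\[
\frac{\pi}{T}\sum_{j\geq1}e^{2j+2}N\Big(\frac12+\frac jL,\,3T\Big)
\ll(\log T)^{5}\sum_{j\geq1}e^{2j-jH}\ll(\log T)^{5}e^{-H}.
\]
Hence $\PT(B>1)\leq\ET B\ll(\log T)^{5}e^{-H}\leq e^{-H/2}$.
\end{proof}

\section{\textbf{Proofs of Proposition \ref{Prop} and Theorem \ref{Thm}}}

The even moments of $Z/\sqrt K$ fall to about $e^{-K}$, near the order $2K$, and then rise.
The proposition comes from looking just past this minimum.

\begin{proof}[Proof of Proposition \ref{Prop}]
Put $U=Z/\sqrt K$ and $\nu_{j}=\mu_{j}/K^{j}$, and note that $T^{-1/2}\leq e^{-6K}$.
For exponents up to $4K$, Lemma \ref{Moments} gives
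\begin{equation}\label{Umom}
\ET U^{2j}=\nu_{j}+O(e^{-6K}),\qquad\ET U^{2j+1}=O(e^{-6K}).
\end{equation}
It also gives
\begin{equation}\label{ratio}
(1-2\e)\frac{j+1/2}{K}\leq\frac{\nu_{j+1}}{\nu_{j}}\leq\frac{j+1/2}{K}\qquad(0\leq j\leq2K).
\end{equation}
Let $k=\lceil(1+4\e)K\rceil$. By \eqref{ratio} and Stirling's formula,
\begin{equation}\label{nuk}
\nu_{k}=\Big(\frac{k}{eK}\Big)^{k}e^{O(\e K)}=e^{-K+O(\e K)}.
\end{equation}
The upper bound now follows from $\PT(U>1)\leq\ET U^{2k}$.

For the lower bound, put $d=\lceil\e K\rceil$ and $A=e^{7\e}$. For every real $u$,
\begin{equation}\label{key}
u^{2k}(u^{2}-1)(u+1)-A^{-d}u^{2(k+d+2)}\leq A^{k+2}\,\mathbf{1}_{u>1}.
\end{equation}
Indeed, if $u\leq1$, the first term equals $u^{2k}(u-1)(u+1)^{2}\leq0$.
If $u>1$, it is at most $u^{2k+4}$. This is at most $A^{k+2}$ when $u^{2}\leq A$,
and at most $A^{-d}u^{2(k+d+2)}$ otherwise.

Take $u=U(t)$ in \eqref{key} and average. Since $k+d+2\leq(1+6\e)K\leq2K$, we may use \eqref{Umom}, and we get
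\[
A^{k+2}\,\PT(U>1)\geq\nu_{k+1}-\nu_{k}-A^{-d}\nu_{k+d+2}+O(e^{-6K}).
\]
By \eqref{ratio} and $\e d\geq1/\e$,
\begin{gather*}
\nu_{k+1}\geq(1-2\e)(1+4\e)\nu_{k}\geq(1+\e)\nu_{k},\\
A^{-d}\nu_{k+d+2}\leq e^{-7\e d}(1+6\e)^{d+2}\nu_{k}\leq e^{12\e-1/\e}\nu_{k}\leq\tfrac12\e\nu_{k}.
\end{gather*}
Thus $A^{k+2}\,\PT(U>1)\geq\frac12\e\nu_{k}+O(e^{-6K})$.
Both $A^{k+2}$ and $\e/2$ are $e^{O(\e K)}$, so \eqref{nuk} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}]
Put
\[
y=V^{2}(\log V)^{2m},\qquad K=2mV^{2}(\log y)^{2m},\qquad
\delta=\frac{y^{m+1}}{V(\log T)^{m}}+\frac{1}{\log V}.
\]
Then $\delta$ is the quantity inside the $O$-term in \eqref{R}, and
\[
K=2m4^{m}y\left(1+2m^{2}\frac{\log\log V}{\log V}+O\Big(\frac{1}{\log V}\Big)\right).
\]
So it suffices to prove that
\begin{equation}\label{goal}
\PT(\mathscr{S}_{m,\theta}(T,V))=\exp\big(-K(1+O(\delta))\big).
\end{equation}
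We take $\kappa\leq1$; no implied constant below depends on $\kappa$.
From \eqref{range} we have $\log V\leq\log\log T$, and hence
\[
\delta\leq\kappa+\frac{1}{\log V},\qquad y\leq(\log T)^{\frac{2m}{2m+1}}.
\]

Let $H=72K+10\log\log T$ and $X=e^{L}=T^{1/H}$.
Then $H\ll(\log T)^{2m/(2m+1)}$, so Lemma \ref{Approx} applies. Its error is
$\ll y^{m+1}(\log T)^{-m}+1\ll\delta V$.
We also have $L\gg(\log T)^{1/(2m+1)}\geq y^{1/(2m)}$, and in particular $X>y$.
In $P(t)$, the terms with $n$ not prime contribute $O(1)$, because $m\geq1$.
By Chebyshev's estimate, the primes $p\leq y$ contribute at most
\[
\sum_{p\leq y}\frac{1}{\sqrt p\,(\log p)^{m}}\ll\frac{\sqrt y}{(\log y)^{m+1}}\ll\frac{V}{\log V}\leq\delta V.
\]
For the remaining primes $y<p\leq X^{2}$, put
\[
b_{p}=\frac{\Lambda_{X}(p)}{\sqrt p\,(\log p)^{m+1}},\qquad v=\sum_{p}b_{p}^{2},\qquad
Z(t)=\frac{1}{\sqrt v}\sum_{p}b_{p}\cos(t\log p+\theta).
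\]
We have shown that there is $C_{1}=C_{1}(m)$ such that, outside a set of measure $O(Te^{-36K})$,
\begin{equation}\label{close}
\left|\Re\big(e^{-i\theta}\et_{m}(1/2+it)\big)-\sqrt v\,Z(t)\right|\leq C_{1}\delta V.
\end{equation}
Fix $\kappa$ so small that $C_{1}\delta\leq1/2$ for large $V$.

The sum $Z$ has the form \eqref{Z} with $Y=X^{2}$.
Moreover $b_{p}^{2}\leq p^{-1}(\log p)^{-2m}$, with equality for $p\leq X$.
Partial summation in the estimates of Mertens and Chebyshev therefore gives
\begin{gather*}
v=\sum_{p>y}\frac{1}{p(\log p)^{2m}}+O(L^{-2m})=\frac{1+O(1/\log y)}{2m(\log y)^{2m}},\\
\lambda\leq\frac{1}{v^{2}}\sum_{p>y}\frac{1}{p^{2}(\log p)^{4m}}\ll\frac{1}{y\log y}.
\end{gather*}
Hence the numbers $K_{\pm}=(1\pm C_{1}\delta)^{2}V^{2}/v$ satisfy $K_{\pm}=K(1+O(\delta))$ and
$K/5\leq K_{\pm}\leq3K$. It follows that $\lambda K_{\pm}\ll1/\log V$ and $Y^{12K_{\pm}}\leq X^{72K}\leq T$.
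So Proposition \ref{Prop} applies with $\e=C_{2}/\log V$ for a suitable $C_{2}=C_{2}(m)$, and gives
\[
\PT\big(Z>\sqrt{K_{\pm}}\big)=\exp\big(-K_{\pm}(1+O(1/\log V))\big).
\]
Both of these quantities are $\exp(-K(1+O(\delta)))$, and both exceed $e^{-4K}$. By \eqref{close},
\[
\PT\big(Z>\sqrt{K_{+}}\big)-O(e^{-36K})\leq\PT(\mathscr{S}_{m,\theta}(T,V))
\leq\PT\big(Z>\sqrt{K_{-}}\big)+O(e^{-36K}).
\]
The $O$-terms change the two bounds by a factor of at most $2$, and $K\delta\geq1$.
This proves \eqref{goal} and the theorem.
\end{proof}

\end{document}
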